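\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nnr}{\operatorname{rank}_+}
\newcommand{\binr}{\operatorname{rank}_{0,1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonnegative Rank vs.~Binary Rank: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watson (2016) proved that the binary rank of a partial $0$-$1$ matrix can be exponential in a power of its nonnegative rank. For total matrices, he proved that the two ranks agree up to nonnegative rank $3$, and that they can be $4$ and $5$, or $9$ and $12$. We give short, elementary proofs of all these results. For partial matrices, one rank computation modulo a prime replaces the communication complexity machinery, and gives a separation that is optimal up to a constant factor in the exponent. For total matrices, the equality follows by choosing a sparsest $0$-$1$ basis of the row space, and both separations come from one family with nonnegative rank $k$ and binary rank $\lfloor 3k/2\rfloor-1$.
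\end{abstract}


\section{Introduction}
\label{sec:intro}

Consider the ways of writing a $0$-$1$ matrix $M$ as $UV$, where $U$ has $r$ columns and $V$ has $r$ rows. The least possible $r$ is called
\begin{itemize}
\item[(i)] the \emph{real rank}, $\rank(M)$, if $U$ and $V$ may have any real entries;
\item[(ii)] the \emph{nonnegative rank}, $\nnr(M)$, if their entries must be nonnegative;
\item[(iii)] the \emph{binary rank}, $\binr(M)$, if their entries must lie in $\{0,1\}$.
\end{itemize}
Arithmetic is over the reals in all three cases, so $\rank(M)\le\nnr(M)\le\binr(M)$. A \emph{partial} matrix may also have entries $*$, at which $UV$ is unconstrained. A matrix without them is \emph{total}.

A \emph{rectangle} is the product of a set of rows and a set of columns, and we identify it with its indicator matrix. Thus $\binr(M)$ is the least number of rectangles that cover each $1$ exactly once and cover no $0$. Its logarithm is the unambiguous nondeterministic communication complexity of $M$, while $\log_2\nnr(M)$ measures the communication needed to sample a uniformly random $1$-entry. Watson \cite{Wat} compared the two measures in two theorems. We reprove both from the definitions, in the following sharper forms.

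\begin{theorem}
\label{thm:partial}
For every prime $p$ there is a partial $0$-$1$ matrix $M$ with $\nnr(M)\le 4p$ and $\binr(M)\ge(3/2)^p-1$. In particular, this family has $\binr(M)\ge 2^{\Omega(\nnr(M))}$.
\end{theorem}

\begin{theorem}
\label{thm:main}
~\begin{itemize}
\item[(1)] Every total $0$-$1$ matrix $M$ with $\nnr(M)\le 3$ has $\binr(M)=\nnr(M)$.
\item[(2)] For every $k\ge 2$ there is a total $0$-$1$ matrix $M$ with $\nnr(M)=k$ and $\binr(M)=\lfloor 3k/2\rfloor-1$. In particular, the two ranks can be $4$ and $5$, and they can be $9$ and $12$.
\end{itemize}
\end{theorem}

Watson's version of Theorem~\ref{thm:partial} has the bound $2^{\nnr(M)^{\Omega(1)}}$. Its proof uses a lifting theorem for the inner product gadget \cite{GLMWZ}, together with the quadratic simulation of unambiguous protocols by deterministic ones. He asked for a better bound and for an elementary proof with a simpler gadget, and Section~\ref{sec:partial} supplies both. His proof of Theorem~\ref{thm:main}(1) is a nested case analysis of how the supports of three nonnegative components overlap. Ours works in the row space, and needs nonnegativity only to exclude one $4\times4$ submatrix. Finally, he proves the cases $k=4$ and $k=9$ of Theorem~\ref{thm:main}(2) by separate arguments about two specific matrices. We use a single induction, which also raises the ratio between the ranks from $4/3$ to $3/2-o(1)$.

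Several ingredients come from earlier work. The set system and the binomial matrix in Section~\ref{sec:partial} are due to Frankl and Wilson \cite{FW}. Multiplying two matrices entry-wise to get a diagonal one is the standard way to relate the minrank of a graph to that of its complement \cite{Pee,LS}. Haviv \cite{Hav} combined these two tools to separate minrank from the Lov\'asz theta function. Lemma~\ref{lem:lower} is that argument, and what we add is its application to Watson's problem. The statement of Lemma~\ref{lem:three} is contained in the results of Parnas and Shraibman \cite{PS}, who treat rank $3$ by analyzing the extensions of seven classes of nonsingular $3\times3$ matrices. Our direct proof pushes further a step they use in rank $2$, namely subtracting one basis vector from another. The family in Section~\ref{sec:sep} generalizes Watson's first example, and uses his device of making one row half the sum of several others.


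\section{Partial Matrices}
\label{sec:partial}

Here is the matrix for Theorem~\ref{thm:partial}. Let $p$ be a prime and $n=4p$. Index both the rows and the columns by the subsets of $\{1,\ldots,n\}$ of size $2p-1$, and put
\[
M(x,y)~=~\begin{cases}0&\text{if }x=y,\\ 1&\text{if }|x\cap y|=p-1,\\ *&\text{otherwise.}\end{cases}
\]
The theorem is the combination of the next two lemmas.

\begin{lemma}
\label{lem:upper}
$\nnr(M)\le 4p$.
\end{lemma}

\begin{proof}
The matrix with entries $|x\smallsetminus y|/p$ agrees with $M$ outside the $*$'s. It is $1/p$ times the sum of the $n$ rectangles $\{x:i\in x\}\times\{y:i\notin y\}$.
\end{proof}

\begin{lemma}
\label{lem:lower}
$\binr(M)\ge(3/2)^p-1$.
\end{lemma}

\begin{proof}
Let $N$ be a sum of $r$ rectangles that agrees with $M$ outside the $*$'s, and define
\[
D(x,y)~=~\bigl(1-N(x,y)\bigr)\cdot\binom{|x\cap y|}{p-1}.
\]
The first factor is a signed sum of $r+1$ rectangles. The second is the sum of the rectangles $\{x:s\subseteq x\}\times\{y:s\subseteq y\}$ over all sets $s$ of size $p-1$. An entry-wise product of rectangles is a rectangle, so $D$ has rank at most $(r+1)\binom{n}{p-1}$ over $\mathbb{F}_p$.

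Now $(p-1)!\binom{j}{p-1}=j(j-1)\cdots(j-p+2)$, so $\binom{j}{p-1}$ is nonzero modulo $p$ exactly when $j\equiv-1\pmod p$. For $j=|x\cap y|$ this happens in two situations. If $j=p-1$, the first factor of $D(x,y)$ is $0$. If $j=2p-1$, then $x=y$ and the first factor is $1$. So modulo $p$, the matrix $D$ is diagonal with nonzero diagonal entries, and its rank is $\binom{n}{2p-1}$. Therefore
\[
r+1~\ge~\binom{4p}{2p-1}\Big/\binom{4p}{p-1}~=~\prod_{j=p}^{2p-1}\frac{j+p+2}{j}~\ge~(3/2)^p.\qedhere
\]
\end{proof}

We add two remarks, neither of which is needed for the theorems. First, the bound is optimal up to the constant in the exponent, since $\binr\le 2^{\nnr}$ for every partial matrix. To see this, take a nonnegative decomposition $UV$ and group the rows by their support in $U$. Rows in the same group have the same support in $UV$, so one rectangle per group partitions the support of $UV$.

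Second, Watson's matrices are compositions of a gadget with the partial function $f$ on $n$ bits that is $0$ at Hamming weight $0$ and $1$ at weight $n/2$. Our $M$ is a submatrix of $f$ composed with the one-bit XOR gadget, which is the distributed Deutsch--Jozsa problem of \cite{BCW}. Watson conjectured a $2^{\Omega(n)}$ lower bound for the AND gadget. Complementing $y$ in Lemma~\ref{lem:lower} proves this for $n=4p$ if the weight $n/2$ is changed to $n/4$. Some change is necessary, because at weight $h=n/2$ four rectangles suffice. They are given by the conditions ``$|x|>h$, $|y|\ge h$'', ``$|x|=h$, $|y|>h$'', ``$|x|=|y|=h$, $1\in x\cap y$'', and ``$|x|=|y|=h$, $1\notin x\cup y$''. These rectangles are disjoint, cover all pairs with $|x\cap y|=h$, and contain no pair with $x\cap y=\emptyset$.


\section{Total Matrices}
\label{sec:total}

We turn to Theorem~\ref{thm:main}. No matrix in this section has $*$ entries.


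\subsection{A Lemma}
\label{sec:lemma}

Up to real rank $3$, the only obstruction to $\binr=\rank$ is the matrix
\[
C~=~\left[\begin{array}{cccc}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{array}\right].
\]

\begin{lemma}
\label{lem:three}
If a $0$-$1$ matrix $M$ has $\rank(M)\le3$, then either $\binr(M)=\rank(M)$, or $M$ contains $C$ as a submatrix (up to the order of rows and columns).
\end{lemma}

\begin{proof}
Among all bases of the row space of $M$ that consist of $0$-$1$ vectors, choose one with the fewest $1$'s. Let $V$ have these vectors as its rows, and write $M=UV$. No basis vector is entry-wise at most another, since subtracting it would give a sparser basis.

If $U$ is a $0$-$1$ matrix, we are done. Otherwise some row $d$ of $M$ has a coefficient $\gamma\notin\{0,1\}$ on some basis vector $c$. No column of $V$ has its only $1$ in row $c$, since $d$ would equal $\gamma$ there. So the other basis vectors cover the $1$'s of $c$. No single one does, so there are two of them, $a$ and $b$. Write $d=\alpha a+\beta b+\gamma c$, and write the columns of $V$ as strings in the order $a,b,c$. The column $001$ does not occur, so $c\not\le b$ and $c\not\le a$ imply that $101$ and $011$ both occur.

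\medskip\noindent\emph{Case 1: the column $110$ occurs.} A vector in the row space is determined by its entries in the columns $110,101,011$. The four $0$-$1$ triples of even weight belong to $0,a,b,c$, so the triple $(\alpha+\beta,\,\alpha+\gamma,\,\beta+\gamma)$ of $d$ has odd weight. Hence $\alpha+\beta+\gamma$ is not an integer. Subtracting the entries of the triple shows that $\alpha,\beta,\gamma$ are not integers either. As $d$ is a $0$-$1$ vector, none of the columns $111,100,010,001$ occurs. Thus $V$, and with it $M$, has only three distinct nonzero columns. Taking one rectangle for each gives $\binr(M)=3$.

\medskip\noindent\emph{Case 2: the column $110$ does not occur.} Now $a\not\le c$ and $b\not\le c$ imply that $100$ and $010$ occur. A vector in the row space is determined by its entries $x_1,x_2,x_3,x_4$ in the columns $100,101,011,010$, and these satisfy $x_1+x_3=x_2+x_4$. The $0$-$1$ solutions are
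\[
0000,\quad 1111,\quad 1100,\quad 0110,\quad 0011,\quad 1001.
\]
The first five belong to $0,\ a+b,\ a,\ c,\ b$, so the last belongs to $d$. Hence every nonzero row of $M$ is one of $a,b,c,d$, or is $a+b=c+d$. If one of $a,b,c,d$ is not a row of $M$, then every row is a $0$-$1$ combination of the other three, and $\binr(M)=3$. Otherwise the rows $a,c,b,d$ contain $C$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:main}(1)}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose $\nnr(M)\le3$. The supports of the nonnegative rank $1$ components cover the $1$'s of $M$ by at most three all-$1$ rectangles. No all-$1$ rectangle contains two diagonal entries of $C$, so $M$ does not contain $C$. By Lemma~\ref{lem:three}, the two ends of $\rank(M)\le\nnr(M)\le\binr(M)$ are equal.
\end{proof}


\subsection{Separations}
\label{sec:sep}

For $k\ge1$, let $t=\lfloor k/2\rfloor$ and $Z=\{0,1\}^t$. Coordinate $i$ splits the cube $Z$ into halves $A_i=\{z:z_i=0\}$ and $B_i=\{z:z_i=1\}$. The matrix $M_k$ has a column for each point of $Z$, and $t$ further columns $c_1,\ldots,c_t$. We describe a row by the set of columns in which it has a $1$. For each $i\in\{1,\ldots,t\}$ there are three rows,
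\[
A_i\cup\{c_i\},\qquad B_i\cup\{c_i\},\qquad Z\cup\{c_i\}.
\]
If $k$ is even, we then remove the row $Z\cup\{c_1\}$ and the column $c_1$. For either parity, $M_k$ has $\lfloor3k/2\rfloor-1$ rows. For example,
\[
M_4~=~\left[\begin{array}{cccc|c}
1&1&0&0&0\\
0&0&1&1&0\\\hline
1&0&1&0&1\\
0&1&0&1&1\\
1&1&1&1&1
\end{array}\right]\hspace{2cm}
M_5~=~\left[\begin{array}{cccc|cc}
1&1&0&0&1&0\\
0&0&1&1&1&0\\
1&1&1&1&1&0\\\hline
1&0&1&0&0&1\\
0&1&0&1&0&1\\
1&1&1&1&0&1
\end{array}\right].
\]
The matrix $M_4$ is Watson's $5\times6$ example without its first column.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{Nonnegative rank.} Let $k\ge2$, and write $\one_S$ for the indicator vector of $S$. The identity
\[
2\cdot\one_{Z\cup\{c_i\}}~=~\one_{A_i\cup\{c_i\}}+\one_{B_i\cup\{c_i\}}+\one_Z
\]
shows that every row is a nonnegative combination of $\one_Z$ and the $2t$ rows of the first two kinds. For even $k$ we can omit $\one_Z$, as it is the sum of the rows $A_1$ and $B_1$. So $\nnr(M_k)\le k$. The same relations put $\one_Z$ in the row space. The row space therefore contains $\one_{\{c_i\}}$ for each column $c_i$ present, and hence every $\one_{B_i}$. These $k$ vectors are linearly independent, because $\one_Z$ and the $\one_{B_i}$ are the constant function and the coordinate functions on the cube. So $\nnr(M_k)\ge\rank(M_k)\ge k$.

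\medskip\noindent\emph{Binary rank.} One rectangle per row gives the upper bound. Call a nonempty rectangle \emph{ordinary} unless its column set is exactly $Z$. We show by induction that every partition of the $1$'s of $M_k$ into rectangles has at least as many ordinary rectangles as $M_k$ has rows. This holds for $M_1$, which has no rows, and for $M_2$, which is the $2\times2$ identity matrix.

Let $k\ge3$, fix a partition, and write $A,B,c$ for $A_t,B_t,c_t$. Delete the last three rows, the column $c$, and the columns in one of the halves $A,B$. What remains is a partitioned copy of $M_{k-2}$, whose cube is the other half. No rectangle becomes ordinary in the process. Moreover, a rectangle is \emph{lost} (it is ordinary before the deletion but not after) if
\begin{itemize}
\item it meets column $c$, since then all its rows are deleted; or
\item its columns all lie in the deleted half; or
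\item its column set is exactly the remaining half.
\end{itemize}
It suffices to choose the deleted half so that three rectangles are lost. Column $c$ has three $1$'s. If they lie in three different rectangles, either choice works.

Suppose they lie in exactly two rectangles. We only need some rectangle to have all its columns in one half, which we then delete. If there were none, each of the rows $A\cup\{c\}$ and $B\cup\{c\}$ would be covered by a single rectangle, and these would be the two rectangles meeting $c$. One of them, say the first, would also meet the row $Z\cup\{c\}$. The other rectangles in that row would then have their columns in $B$, a contradiction.

Suppose they lie in one rectangle. Its column set is then $\{c\}$, so the column sets of the other rectangles in the rows $A\cup\{c\}$ and $B\cup\{c\}$ partition $A$ and $B$, respectively. If some half is split into two or more parts, delete that half. If not, there are rectangles with column sets exactly $A$ and exactly $B$, and we delete either half. In both cases two more rectangles are lost.
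\end{proof}


\section{Open Questions}
\label{sec:open}

Is $\lfloor3k/2\rfloor-1$ the largest binary rank of a total matrix of nonnegative rank $k$ for any $k\ge4$? By Theorem~\ref{thm:main}(1), it is the largest for $k=2,3$.

Watson's question of separating $\log\binr$ from $\log\nnr$ by more than an additive constant, for total matrices, is not settled by our linear gap. He conjectured that the $m$th tensor power of his $5\times6$ matrix, which has nonnegative rank $4^m$, has binary rank $5^m$. Obuchi \cite{Obu} has since refuted this (see also \cite{Nis}). Is there a variant of the deletion step in Section~\ref{sec:sep} that loses a growing number of rectangles while lowering the nonnegative rank by only a constant?

For partial matrices of nonnegative rank at most $r$, the largest binary rank is $2^{\Theta(r)}$ by Section~\ref{sec:partial}. What is the right constant in the exponent?


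\begin{thebibliography}{GLM{\etalchar{+}}16}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BCW98]{BCW}
H.~Buhrman, R.~Cleve, and A.~Wigderson.
Quantum vs.\ classical communication and computation.
In \emph{Proceedings of the 30th STOC}, pages 63--68, 1998.

\bibitem[FW81]{FW}
P.~Frankl and R.~M. Wilson.
Intersection theorems with geometric consequences.
\emph{Combinatorica}, 1(4):357--368, 1981.

\bibitem[GLM$^+$16]{GLMWZ}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM Journal on Computing}, 45(5):1835--1869, 2016.

\bibitem[Hav18]{Hav}
I.~Haviv.
On minrank and the Lov\'asz theta function.
arXiv:1802.03920, 2018.

\bibitem[LS08]{LS}
E.~Lubetzky and U.~Stav.
Non-linear index coding outperforming the linear optimum.
arXiv:0806.1919, 2008.

\bibitem[Nis26]{Nis}
N.~Nishida.
Computer-verified results on the binary rank of Kronecker powers and on point sets with no three collinear in the $7\times7\times7$ grid.
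arXiv:2612.00585, 2026.

\bibitem[Obu26]{Obu}
Y.~Obuchi.
Watson's binary-rank conjecture is false: Kronecker powers of a rank-five 0/1 matrix need only $4^{k+o(k)}$ rectangles.
Research note, doi:10.5281/zenodo.24586599, 2026. Cited as reported in \cite{Nis}.

\bibitem[Pee96]{Pee}
R.~Peeters.
Orthogonal representations over finite fields and the chromatic number of graphs.
\emph{Combinatorica}, 16(3):417--431, 1996.

\bibitem[PS25]{PS}
M.~Parnas and A.~Shraibman.
A study of the binary and Boolean rank of matrices with small constant real rank.
arXiv:2507.05824, 2025.

\bibitem[Wat16]{Wat}
T.~Watson.
Nonnegative rank vs.\ binary rank.
\emph{Chicago Journal of Theoretical Computer Science}, 2016, Article 2. arXiv:1603.07779.

\end{thebibliography}

\end{document}
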